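# Indistinguishable Targets and Perfect Shields in Electromagnetic Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that complete eddy current data at finitely many frequencies do not determine a smooth, isotropic, nonmagnetic conductor. There are distinct $C^\infty$ conductivities, positive in a ball and zero outside it, that produce the same exterior magnetic field for every source. Their values on any compact part of the ball can be prescribed independently, and such pairs occur in every $C^\infty$ neighborhood. There are also connected homogeneous objects of different volumes with identical data. We then construct shells of finite conductivity whose cavity is exactly free of magnetic field at infinitely many frequencies $\omega_j$. Such shells exist if $\sum\omega_j^{-1/2}\log(2+\omega_j)<\infty$, and do not exist if $\sum\omega_j^{-1/2}=\infty$.

Mathematics Subject Classification: 35R30, 35Q61

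## 1 Introduction

Metal detection, eddy current inspection, magnetic induction tomography and geomagnetic sounding rest on one experiment. A conductor is placed in a low-frequency magnetic field, and the field of the induced currents is recorded in the surrounding air. Ammari, Chen, Chen, Garnier and Volkov [1] described the leading part of this signal for a small target by polarization tensors. They proposed to characterize targets from these tensors at a few frequencies. Ledger and Lionheart extended the description to all orders [9]. The question behind this program is whether the complete data determine the conductor.

The known answers are partial and affirmative. Bailey [3] treated radial conductivities. Arnold and Harrach [2] proved unique shape detection from transient data. Chen and Jiang [5] recovered a $C^{1,1}$ or convex support from one frequency, under topological assumptions. Huang, Ren and Tang [8] proved uniqueness in axisymmetric classes and recorded the three-dimensional problem as unresolved. If displacement currents are retained, a smooth compactly supported conductivity $\sigma\ge0$ is determined by scattering data at one frequency [6].

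We show that the last statement has no counterpart in the eddy current model. For any finite set of frequencies, Theorem 4.1 gives distinct smooth conductivities, positive in an open ball, with identical data. It also gives two connected objects, made of the same prescribed material, with different volumes and identical data. Neither response matrices nor polarization tensors can separate these targets. Theorem 5.1 gives a single shell that hides every conductor placed inside it. It also determines, up to a logarithm, the sets of frequencies for which this is possible.

Our smooth examples vanish to infinite order at the boundary, and our homogeneous examples have irregular boundaries. The question in [8] is posed for conductivities bounded below by a positive constant on a ball. That case is not settled here.

The proofs use an iteration in thinner and thinner layers. Small spheres shift the phase of the magnetic field, and thin wires couple its values at distant points. Together they reproduce any sufficiently small complex symmetric response. The spheres are much stronger than the error to be removed. However, when they are added to both conductors, they only multiply that error by operators close to the identity.

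The use of thin connections to synthesize nonlocal responses goes back to Camar-Eddine and Seppecher [4] and Milton and Seppecher [10]. Exact cancellation by sources accumulating at a boundary is familiar from Wolff's series [13]. Counterexamples have also been found recently for the electrostatic Calderón problem: see [11] for bounded measurable conductivities, and the account in [12] for smooth conductivities that are positive almost everywhere. Those constructions are not used here.

Section 2 sets up the model, and Section 3 develops the synthesis. Section 4 proves nonuniqueness, and Section 5 constructs the shields. Open questions are collected in Section 6.

## 2 Eddy Current Equations

The permeability equals one everywhere. Write $B_R=\{|x|<R\}\subset\mathbb R^3$. A *conductivity* is a bounded measurable function $\sigma\ge0$ supported in $\overline B_2$. Objects of other sizes reduce to this case by scaling. At frequency $\omega>0$ the equations are
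$$\nabla\times H=\sigma E+J_0,\quad \nabla\cdot H=0\ \text{ in }\mathbb R^3,\qquad \nabla\times E=i\omega H\ \text{ in the conductor}.\tag{2.1}$$

Let $X$ be the space of divergence-free fields in $L^2(\mathbb R^3;\mathbb C^3)$, with norm $\|\cdot\|$. The pairing $\langle H,H'\rangle=\int H\cdot H'$ and all dot products are bilinear. The vector potential $A_H=\nabla\times(-\Delta)^{-1}H$ satisfies $\|A_H\|_{L^6}\le C\|H\|$, and $H\mapsto A_H$ is compact from $X$ to $L^2(B_2)^3$.

Let $\Pi_\sigma$ be the orthogonal projection of $L^2(\sigma\,dx)^3$ onto the orthogonal complement of the smooth gradients. Define a real nonnegative operator $S_\sigma$ on $X$, and its resolvent, by
$$\langle S_\sigma H,H'\rangle=\int\sigma\,\Pi_\sigma A_H\cdot\Pi_\sigma A_{H'},\qquad G_\sigma=(I-i\omega S_\sigma)^{-1}.$$
Then $\nabla\times S_\sigma H=\sigma\Pi_\sigma A_H$. If $F\in X$ is the incident field, so that $\nabla\times F=J_0$, the weak solution of (2.1) is
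$$H=G_\sigma F,\qquad E=i\omega\Pi_\sigma A_H .$$
Faraday's law holds on every open set where $\sigma$ is bounded below, since $\Pi_\sigma A_H-A_H$ is an $L^2$ limit of gradients there.

Both operators are symmetric for $\langle\cdot,\cdot\rangle$, and
$$S_{t\sigma}=tS_\sigma,\qquad\|S_\sigma\|\le C\|\sigma\|_{L^{3/2}},\qquad \|G_\sigma\|\le1.\tag{2.2}$$
If $\sigma$ and $\tau$ have disjoint supports, then $S_{\sigma+\tau}=S_\sigma+S_\tau$, and hence
$$G_{\sigma+\tau}-G_\sigma=i\omega G_\sigma S_\tau G_{\sigma+\tau}=i\omega G_{\sigma+\tau}S_\tau G_\sigma.\tag{2.3}$$
Overlapping supports are handled by the next lemma.

**Lemma 2.1.** *Let $W$ be an open neighborhood of $\operatorname{supp}\sigma$, and let $\eta>0$. There is $t>0$ such that every conductivity $\tau$ with $\int_W\tau\le t$ satisfies*
$$\|S_{\sigma+\tau}-S_\sigma\|\le\eta+C\|\tau\|_{L^{3/2}},$$
*where $C$ is absolute.*

**Proof.** We have $\langle S_\sigma H,\overline H\rangle=\inf_\varphi\int\sigma|A_H+\nabla\varphi|^2$, so the difference is nonnegative. By compactness, there is a finite set of functions $\varphi\in C_c^\infty(W)$ such that, for each $\|H\|\le1$, one of them attains this infimum within $\eta/2$. Using the same function for $\sigma+\tau$ adds at most
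$$2\int\tau|A_H|^2+2\max_\varphi\|\nabla\varphi\|_\infty^2\int_W\tau .$$
Hölder's inequality concludes the proof. $\square$

In particular, $G_{\sigma+t1_{B_2}}\to G_\sigma$ in norm as $t\downarrow0$. Our solution is therefore always the limit of the usual solutions for uniformly positive conductivities.

For $1\le a,b\le2$, the fields of exterior and interior sources form the spaces
$$X_b^+=\{F\in X:\nabla\times F=0\text{ in }B_b\},\qquad X_a^-=\{F\in X:\nabla\times F=0\text{ for }|x|>a\}.$$
The operator $S_\tau$ maps into $X_b^+$ if $\tau$ is supported in $\{|x|\ge b\}$, and into $X_a^-$ if $\tau$ is supported in $\overline B_a$. For $H\in X$,
$$\|H\|_{L^2(B_a)}\le\sup_{F\in X_a^-,\ \|F\|\le1}|\langle H,F\rangle|\le C\|H\|_{L^2(B_a)}.\tag{2.4}$$
For the first inequality, test with the projection of $1_{B_a}\overline H$ onto $X$. For the second, write $F=\nabla h$ outside $B_a$, extend $h$ inside with $\|\nabla h\|\le C\|F\|$, and use $\langle H,\nabla h\rangle=0$. The same estimate holds for $X_b^+$ and the exterior of $B_b$. By symmetry of $S_\tau$, it follows that $S_\tau H=0$ if $H$ vanishes on the side of one of these spheres that contains $\tau$.

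**Definition 2.1.** Two conductivities $\sigma,\tilde\sigma$ have *the same induction data* at $\omega$ if $G_\sigma F=G_{\tilde\sigma}F$ outside $B_2$ for every $F\in X_2^+$.

The perturbation $G_\sigma F-F$ depends only on $F|_{B_2}$. These restrictions include all exterior dipole fields and all gradients of harmonic polynomials. Thus the data contain the response matrices and polarization tensors of [1], the harmonic generalized tensors of every order in [9], and the $Q$-response of [8].

Until Section 5.2, $\Omega$ is a fixed set of $m$ frequencies, with $m$ finite. Constants $C,c,\lambda_0,\theta_0$ depend only on $\Omega$, and $C_k$ may also depend on $k$. They are independent of the conductivities, and $C,C_k$ also occur as exponents. With suprema over $\omega\in\Omega$ and $\|F\|,\|F'\|\le1$, define the *discrepancy* and the *leak* by
$$\Delta_b(\sigma,\tilde\sigma)=\sup_{F,F'\in X_b^+}|\langle(G_\sigma-G_{\tilde\sigma})F,F'\rangle|,\qquad T_{a,b}(\sigma)=\sup_{F\in X_b^+,\,F'\in X_a^-}|\langle G_\sigma F,F'\rangle|.$$
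By (2.4), the data agree on $\Omega$ exactly when $\Delta_2=0$.

## 3 Synthesis of Small Responses

We work in two cases at once. In the *smooth case* the conductivities to be constructed are $C^\infty$. In the *homogeneous case* they have the form $\nu1_D$, with $D$ open and $\nu\ge1$ prescribed.

A *layout of size $\lambda\ge\lambda_0$* is a compact connected set $\Gamma$ together with a finite subset $Y$ whose points are at least $1/\lambda$ apart. We require that the open $1/\lambda$-neighborhood $U$ of $\Gamma$ lie in $B_2$. Thus $|Y|\le C\lambda^3$, and the layout also has every larger size. We write $H_Y=(H(y))_{y\in Y}\in\mathbb C^{3|Y|}$.

A field $H\in X$ that is curl free in $U$ is harmonic there. Within distance $1/(2\lambda)$ of $\Gamma$ it therefore satisfies
$$|H|\le C\lambda^{3/2}\|H\|,\qquad|\nabla H|\le C\lambda^{5/2}\|H\|.\tag{3.1}$$

### 3.1 Thin Wires

Wires produce real nonnegative forms, at a cost polynomial in the size of the layout.

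**Lemma 3.1.** *Let $(\Gamma,Y)$ have size $\lambda$. Let $L$ be a real matrix with $3|Y|$ columns, and put $w=\|L\|^2$. There is a conductivity $\tau\in C_c^\infty(U)$ such that*
$$|\langle S_\tau H,H'\rangle-LH_Y\cdot LH'_Y|\le w\lambda^{-1}\|H\|\|H'\|$$
*for all $H,H'\in X$ that are curl free in $U$, and*
$$\int\tau\le w\lambda^C,\qquad\|\tau\|_{C^k}\le w\lambda^{C_k}.$$
*If $w\le\lambda^{-C}$, then $\tau$ can instead be homogeneous, with the last bound omitted.*

**Proof.** Assume $w>0$ and $\|H\|,\|H'\|\le1$. After replacing $L$ by $(L^TL)^{1/2}$, the required form is
$$w\sum_{n=1}^N\ell_n(H)\ell_n(H'),\qquad \ell_n(H)=\sum_{y\in Y}p_{ny}\cdot H(y),$$
where $N=3|Y|$, $p_{ny}\in\mathbb R^3$ and $|p_{ny}|\le1$.

*Step 1: closed paths.* The closed cubes of a grid of side $1/(10\lambda)$ that meet $\Gamma$ have connected union. Hence a fixed point of $\Gamma$ can be joined to each $y$ by a polygon with at most $C\lambda^3$ edges, within distance $1/(4\lambda)$ of $\Gamma$.

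The $n$th path visits each $y$ along this polygon, runs around a square with vertex $y$ and vector area $\kappa^2p_{ny}$, and returns along the same polygon. By Stokes' theorem and (3.1), the circulation of $A_H$ along it is $\kappa^2(\ell_n(H)+O(\kappa\lambda^C))$. Fix $\kappa=\lambda^{-C}$ so that the last error is at most $\lambda^{-10}$. By stopping at the vertices, parametrize the path by a smooth map $\gamma_n^0:\mathbb R/\mathbb Z\to\mathbb R^3$ with $\|\gamma_n^0\|_{C^k}\le\lambda^{C_k}$.

*Step 2: separation.* We use a quantitative form of Whitney's general position argument. Set
$$e_n(t)=(\cos2\pi t,\sin2\pi t,n/N),\qquad\gamma_n=\gamma_n^0+Qe_n,$$
where the entries of the $3\times3$ matrix $Q$ lie in $[-\eta,\eta]$. For $\eta=\lambda^{-C}$ small enough, these curves stay within $1/(3\lambda)$ of $\Gamma$. By Stokes' theorem their circulations satisfy
$$\Phi_n(H)=\kappa^2\big(\ell_n(H)+O(\lambda^{-10})\big).\tag{3.2}$$

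We claim that for some $Q$ and some $\delta=\lambda^{-C}$,
$$|\gamma_n(t)-\gamma_{n'}(t')|\ge\delta\,|e_n(t)-e_{n'}(t')|\qquad\text{for all }n,n',t,t'.\tag{3.3}$$
After division by the modulus on the right, this reads $|v+Qu|\ge\delta$ for a set of pairs $(v,u)\in\mathbb R^3\times\mathbb S^2$. That set is the image of at most $2N^2$ bounded planar rectangles under maps with Lipschitz constant $\lambda^C$. For $n=n'$ this follows from Taylor's formula in $t'-t$. For $n\ne n'$ the denominator is at least $1/N$.

The set therefore has a $\delta$-net with at most $\lambda^C\delta^{-2}$ points. Choose the entries of $Q$ independently and uniformly. At each net point, the probability that $|v+Qu|\le3\delta$ is at most $C(\delta/\eta)^3$. These probabilities sum to less than one for a suitable $\delta=\lambda^{-C}$, which proves (3.3).

The curves are thus embedded and disjoint, with speeds and lengths between $\lambda^{-C}$ and $\lambda^C$. For $x,x'$ on their union, (3.3) and Taylor's formula show that $x'$ lies within $\lambda^C|x-x'|^2$ of the tangent line at $x$. By the criterion for positive reach [7, Theorem 4.18], their normal tubes of some radius $\lambda^{-C}$ are embedded and disjoint.

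*Step 3: one tube.* Fix a curve of length $l$, with circulation $\Phi$, and a tube around it of much smaller radius $h$. For $x$ in the tube, let $\pi(x)$ be the nearest point of the curve and put $z=x-\pi(x)$. Let $s,\mathbf t,\mathbf k$ be the arclength, unit tangent and curvature vector at $\pi(x)$. The volume element is $(1-\mathbf k\cdot z)\,ds\,dz$, and $\nabla s=\mathbf t/(1-\mathbf k\cdot z)$.

Let $\tau$ depend only on $|z|$, with integral $\mu$ over a cross section. Then $\int\tau=\mu l$ and $\nabla\cdot(\tau\mathbf t)=0$, so that $\Pi_\tau\mathbf t=\mathbf t$.

Integrate $A_H$ along the curve up to $\pi(x)$ and then along the segment to $x$, and subtract $\Phi(H)s/l$. This defines a single-valued smooth function $\psi$. Stokes' theorem and the formula for $\nabla s$ give
$$A_H-\nabla\psi=l^{-1}\Phi(H)\,\mathbf t+O(h\lambda^C).$$
Applying $\Pi_\tau$, we obtain
$$\langle S_\tau H,H'\rangle=\frac\mu l\,\Phi(H)\Phi(H')+O(\mu h\lambda^C).$$
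Choose $\mu=wl\kappa^{-4}$, take $h=\lambda^{-C}$ small enough, and sum over the tubes. Since $N|\ell_n(H)|\le C\lambda^{15/2}$, (3.2) gives the required approximation. The bound on $\int\tau$ also follows.

In the smooth case use the profile $\mu h^{-2}\chi(z/h)$, where $\chi$ is a fixed radial bump of integral one. Implicit differentiation gives $\|\pi\|_{C^k}\le\lambda^{C_k}$, and hence the $C^k$ bound. In the homogeneous case use the value $\nu$ on a disc of area $\mu/\nu$. Its radius is at most $h$ when $w\le\lambda^{-C}$. $\square$

### 3.2 Small Spheres

To leading order, the moment induced in a weakly conducting sphere is proportional to $i\omega H$. This turns multiplication by $i\omega$ into a real operation on nearby field values.

**Lemma 3.2.** *Let $(\Gamma,Y)$ have size $\lambda$, with $U\cap\operatorname{supp}\sigma=\emptyset$, and let $\Lambda\ge\lambda^C$. In the homogeneous case assume $\nu\le\lambda$. There are a conductivity $\beta$, a layout $(\Gamma',Y')$ of size $\Lambda^C$ with $U'\subset U\setminus\operatorname{supp}\beta$, and real matrices $R_0,R_1$ of norm at most $\Lambda^C$, such that*
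$$\big|R_p(G_{\sigma+\beta}F)_{Y'}-(i\omega)^p(G_\sigma F)_Y\big|\le\Lambda^{-1/3},\qquad p=0,1,$$
*for all $\omega\in\Omega$ and all $F\in X$ that are curl free in $U$ with $\|F\|\le1$.*

*Both $Y'$ and $\operatorname{supp}\beta$ lie within $3/(10\lambda)$ of $Y$. Moreover $\|\beta\|_{L^{3/2}}\le\lambda^C/\Lambda$, and in the smooth case $\|\beta\|_{C^k}\le\lambda^{C_k}/\Lambda$.*

**Proof.** Put $\rho=1/(10\lambda)$. In the smooth case, place at each $y\in Y$ a fixed radial bump scaled to radius $\rho$ and height $1/\Lambda$. In the homogeneous case, place there a ball of radius $1/\Lambda$. Let $\beta$ be their sum. The stated bounds on $\beta$ hold.

Write $H=G_\sigma F$ and $H^\beta=G_{\sigma+\beta}F$. By (2.2) and (2.3), $\|H^\beta-H\|$ is at most $C/\Lambda$ in the smooth case and $\lambda^C/\Lambda^2$ in the homogeneous case.

Take one point $y$ as origin, and let $\beta_y$ be its profile. Set
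$$g(x)=\int_{|x|}^\infty\beta_y(r)\,r\,dr,\qquad g_0=\int g .$$
Then $\nabla\times(ge)=\beta_y\,e\times x$ for $e\in\mathbb R^3$, and $g_0\ge\Lambda^{-6}$. The ratio $\|g\|_{L^2}/g_0$ is at most $\lambda^C$ in the smooth case and $C\Lambda^{3/2}$ in the homogeneous case. In both cases the mean value property of $H$ gives
$$g_0^{-1}\int gH^\beta=H(y)+O(\lambda^C\Lambda^{-1/2}).\tag{3.4}$$

Let $\chi$ be a standard cutoff, equal to one on $B_{2\rho}$ and supported in $B_{3\rho}$. The real field
$$u_e=\nabla\times(\chi\,e\times x)-2\nabla(\chi\,e\cdot x)$$
is bounded by $C|e|$ and supported in the annulus $W_y=\{2\rho\le|x|\le3\rho\}$. Since $H^\beta$ and $\beta_y\,e\times x$ are divergence free,
$$\int H^\beta\cdot u_e=\int(\nabla\times H^\beta)\cdot(\chi\,e\times x)=i\omega\int\beta_yA_{H^\beta}\cdot(e\times x)=i\omega\int g\,e\cdot H^\beta.$$
Up to the error in (3.4), $i\omega H(y)$ is therefore an integral of $H^\beta$ over $W_y$ against a real kernel bounded by $\Lambda^C$. The same holds for $H(y)$, by taking the average over $W_y$.

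On these annuli $|\nabla H^\beta|\le\lambda^C$. Let $Y'$ be a maximal $\Lambda^{-C}$-separated subset of their union, with $C$ large. Replacing the integrals by Riemann sums on $Y'$ gives $R_0$ and $R_1$. Finally, let
$$\Gamma'=\Big(\Gamma\cup\bigcup_y\overline B(y,3\rho)\Big)\setminus\bigcup_yB(y,2\rho).$$
This set is connected, since it contains the boundary sphere of each removed ball. It is at distance at least $\rho$ from $\operatorname{supp}\beta$ and from the complement of $U$. $\square$

### 3.3 Prescribed Complex Responses

**Proposition 3.1.** *Let $(\Gamma,Y)$ have size $\lambda$, with $U\cap\operatorname{supp}\sigma=\emptyset$. In the homogeneous case assume $\nu\le\lambda$. Let $\theta\ge\theta_0$ and $0<\varepsilon\le\lambda^{-\theta^{2m}}$. For each $\omega\in\Omega$, let $M(\omega)$ be a complex symmetric matrix of order $3|Y|$ and norm at most $\varepsilon$.*

*There are conductivities $\beta,\tau$ with disjoint compact supports in $U$ such that*
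$$\big|\langle(G_{\sigma+\beta+\tau}-G_{\sigma+\beta})F,F'\rangle-(G_\sigma F)_Y\cdot M(\omega)(G_\sigma F')_Y\big|\le\varepsilon/\lambda$$
*for all $\omega\in\Omega$ and all $F,F'$ in the unit ball of $X$ that are curl free in $U$.*

*The support of $\beta$ lies within $1/\lambda$ of $Y$, and $\|\beta\|_{L^{3/2}}+\|\tau\|_{L^{3/2}}\le1/\lambda$. In the smooth case,*
$$\|\beta\|_{C^k}+\|\tau\|_{C^k}\le\lambda^{C_k-\theta}\qquad\text{for all }k .$$

**Proof.** Put $\Lambda_j=\lambda^{\theta^j}$ and $\Lambda=\Lambda_{2m-1}$, so that $\varepsilon\le\Lambda^{-\theta}$. Apply Lemma 3.2 successively with parameters $\Lambda_1,\dots,\Lambda_{2m-1}$. The $j$th application starts from a layout of size at most $\Lambda_{j-1}^C$, so it is permitted when $\theta_0$ is large. Let $\beta$ be the sum of all the spheres, and let $(\Gamma',Y')$ be the last layout.

For $0\le p\le2m-1$, multiply the matrices $R_1$ from the first $p$ applications and the matrices $R_0$ from the others. The product $R^{(p)}$ is real and has norm at most $\Lambda^C$. The error from application $j$ contributes at most $\Lambda_{j-1}^C\Lambda_j^{-1/3}$. With $H=G_\sigma F$ and $H^\beta=G_{\sigma+\beta}F$, we obtain
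$$|R^{(p)}H^\beta_{Y'}-(i\omega)^pH_Y|\le\lambda^{-\theta/4}.$$

By the Takagi factorization, $M(\omega)=i\omega V(\omega)^TV(\omega)$ with $\|V(\omega)\|\le C\sqrt\varepsilon$. Interpolate the values $V(\omega)$ at $i\omega$ and $\overline{V(\omega)}$ at $-i\omega$. This gives real matrices $V_p$ with
$$V(\omega)=\sum_{p=0}^{2m-1}(i\omega)^pV_p\quad(\omega\in\Omega),\qquad\|V_p\|\le C\sqrt\varepsilon .$$
The real matrix $L=\sum_pV_pR^{(p)}$ satisfies $\|L\|^2\le\varepsilon\Lambda^C$ and
$$LH^\beta_{Y'}=V(\omega)H_Y+O(\sqrt\varepsilon\,\lambda^{-\theta/4}).$$

Apply Lemma 3.1 to $L$. In doing so, regard $(\Gamma',Y')$ as a layout whose size is a fixed power of $\Lambda$, large enough to make the error at most $\varepsilon/\Lambda$. In both cases the resulting wires satisfy $\|\tau\|_{L^{3/2}}\le\varepsilon^{2/3}\Lambda^C$. Using (2.3) twice,
$$\begin{aligned}\langle(G_{\sigma+\beta+\tau}-G_{\sigma+\beta})F,F'\rangle&=i\omega\langle S_\tau H^\beta,H'^\beta\rangle+O(\|S_\tau\|^2)\\&=H_Y\cdot M(\omega)H'_Y+O\big(\varepsilon\lambda^{C-\theta/4}+\varepsilon\Lambda^{-1}+\varepsilon^{4/3}\Lambda^C\big).\end{aligned}$$
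For large $\theta_0$ the error is at most $\varepsilon/\lambda$, and the $L^{3/2}$ bounds hold.

Each family of spheres, and the family of wires, has $C^k$ norm at most $\Lambda_j^{C_k-\theta}$ for some $0\le j\le2m-1$. If $\theta\ge C_k$, this is at most $\lambda^{C_k-\theta}$. Otherwise $\theta$ is bounded in terms of $k$, and it suffices to enlarge $C_k$. $\square$

## 4 Targets with Identical Data

### 4.1 An Energy Estimate

We first need a shell with small leak. For use in Section 5, we allow a narrow hole around the ray $Z=\{(0,0,t):t\ge0\}$. The proof is an estimate of Saint-Venant type.

**Lemma 4.1.** *Let $1\le a<b\le2$, let $r>0$ be small, and put $r_k=a+4kr$. Let $\sigma$ be supported in $\{a\le|x|\le b\}$. Suppose that, whenever $k\ge0$ and $r_{k+1}\le b$,*

- *$\sigma=0$ for $r_k<|x|<r_k+r$;*
- *$\omega\sigma\ge r^{-2}$ for all $\omega\in\Omega$ when $r_k+2r<|x|<r_k+3r$ and $\operatorname{dist}(x,Z)>2r$.*

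*Then $T_{a,b}(\sigma)\le Ce^{-c(b-a)/r}$.*

**Proof.** By (2.2) we may take $\omega=1$. Let $F\in X_b^+$ with $\|F\|\le1$, and set $H=G_\sigma F$ and $A=\Pi_\sigma A_H$. Define
$$\mathcal E(R)=\int_{B_R}\big(|H|^2+\sigma|A|^2\big),\qquad d_k=\mathcal E(r_{k+1})-\mathcal E(r_k).$$
Pairing $H-iS_\sigma H=F$ with $\overline H$ gives $\mathcal E\le2$.

Choose $R\in(r_k,r_k+r)$ with $h:=\|H\|_{L^2(\partial B_R)}\le(d_k/r)^{1/2}$. Near this sphere $H=\nabla\varphi$. With $n=x/|x|$, integration by parts gives
$$\int_{B_R}\big(|H|^2-i\sigma|A|^2\big)=\int_{\partial B_R}\varphi\,\overline H\cdot n .\tag{4.1}$$

Put $\psi(x)=\overline\varphi(Rx/|x|)$ and $I(\rho)=\int_{\partial B_\rho}\psi H\cdot n$. Adding a constant to $\psi$ does not change $I$. We may therefore give $\psi$ mean zero on the cap of $\mathbb S^2$ of radius $4r$ around $Z$. By Poincaré's inequality, its $L^2$ norm on that cap is at most $Crh$. Since $\nabla\cdot H=0$,
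$$|I(\rho)-I(R)|\le Ch(rd_k)^{1/2}\qquad(r_k<\rho<r_{k+1}).$$

Take a bump $0\le\zeta\le C/r$ of integral one, supported in $(r_k+2r,r_k+3r)$. Take an angular cutoff $\chi$ supported in the cap, equal to one on the concentric cap of radius $3r$, with gradient at most $C/r$. On the support of $(1-\chi)\zeta(|x|)$ we have $H=\nabla\times A$ and $\sigma\ge r^{-2}$. Hence
$$\int\zeta I\,d\rho=\int\chi\psi\zeta\,H\cdot n\,dx+\int A\cdot\big(\nabla((1-\chi)\psi)\times\zeta n\big)\,dx .$$
By the Cauchy–Schwarz inequality, both terms are at most $Ch(rd_k)^{1/2}$.

Thus $|I(R)|\le Cd_k$, and (4.1) gives $\mathcal E(r_k)\le C(\mathcal E(r_{k+1})-\mathcal E(r_k))$. Iterating, we get $\mathcal E(a)\le Ce^{-c(b-a)/r}$. The result follows from (2.4). $\square$

### 4.2 Representation by Point Values

Let $L^+$ and $L^-$ be the middle thirds of the layers $\{b<|x|<b+1/\lambda\}$ and $\{a-1/\lambda<|x|<a\}$. Tile space by cubes centered at the points of $\lambda^{-6}(\mathbb Z+\frac12)^3$. Let $Y^\pm$ be the centers of the cubes that meet $L^\pm$.

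**Lemma 4.2.** *Fix $\omega\in\Omega$ and $\lambda\ge\lambda_0$. For $\|F\|,\|F'\|\le1$, write $H=G_\sigma F$ and $H'=G_\sigma F'$.*

*(a) Suppose $\sigma,\tilde\sigma$ are supported in $\overline B_b$ and $\Delta_b(\sigma,\tilde\sigma)\le\varepsilon$. There is a symmetric matrix $M$ with $\|M\|\le\varepsilon$ such that, for $F,F'\in X^+_{b+1/\lambda}$,*
$$|\langle(G_\sigma-G_{\tilde\sigma})F,F'\rangle-H_{Y^+}\cdot MH'_{Y^+}|\le\varepsilon\lambda^{-2}.$$

*(b) Suppose $\sigma$ is supported in $\{a\le|x|\le b\}$ and $T_{a,b}(\sigma)\le\varepsilon$. There is a matrix $M$ with $\|M\|\le\varepsilon$ such that, for $F\in X^+_{b+1/\lambda}$ and $F'\in X^-_{a-1/\lambda}$,*
$$|\langle G_\sigma F,F'\rangle-H_{Y^+}\cdot MH'_{Y^-}|\le\varepsilon\lambda^{-2}.$$

**Proof.** By (2.4) and the remarks after it, the form in (a) depends only on the restrictions of $F,F'$ to $B_b$. The form in (b) depends only on $F|_{B_b}$ and $F'|_{\{|x|>a\}}$. Each restriction has an extension in $X$ of comparable norm, obtained by solving a Neumann problem on the other side of the sphere. Both forms are therefore bounded by $C\varepsilon$ times the norms of these restrictions.

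We next use Gauss's separation of internal and external fields. For a normalized spherical harmonic $\mathcal Y$ of degree $l$,
$$\int_{|x|=1}\big|\nabla\big((u|x|^l+v|x|^{-l-1})\mathcal Y\big)\big|^2=(2l+1)\big(l|u|^2+(l+1)|v|^2\big).$$
Thus gradients of regular and of decaying harmonic functions are orthogonal on every centered sphere. In the outer layer, $F$ is the regular part of $H$. Since $\int_{\partial B_R}|F|^2$ increases with $R$,
$$\|F\|_{L^2(B_b)}\le C\lambda^{1/2}\|H\|_{L^2(L^+)} .$$
In case (b), $F'$ is the decaying part of $H'$ in the inner layer. In the same way, $\|F'\|_{L^2(|x|>a)}\le C\lambda^{1/2}\|H'\|_{L^2(L^-)}$.

Each form is consequently a bilinear function of $H|_{L^+}$ and $H'|_{L^\pm}$, of norm at most $C\varepsilon\lambda$. Extend it to the full $L^2$ spaces by orthogonal projection. Its restriction to fields that are constant on the cubes is a matrix $M$ of norm at most $C\varepsilon\lambda^{-17}$.

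Replacing $H,H'$ by their values at the centers changes them by at most $C\lambda^{-6}\lambda^{5/2}$, as in (3.1). The error in the form is therefore at most $C\varepsilon\lambda^{-5/2}$. In case (a) the form is symmetric, so we may symmetrize $M$. $\square$

### 4.3 Exact Cancellation

**Lemma 4.3.** *Let $\lambda\ge\lambda_0$, $\theta\ge\theta_0$ and $1\le b\le2-1/\lambda$. In the homogeneous case assume $\nu\le\lambda$. Suppose $\sigma,\tilde\sigma$ are supported in $\overline B_b$ and*
$$\Delta_b(\sigma,\tilde\sigma)\le\varepsilon\le\lambda^{-8\theta^{2m}}.$$
*There are $\beta,\tau$, compactly supported in $\{b<|x|<b+1/\lambda\}$ and satisfying the norm bounds of Proposition 3.1 for size $\lambda^8$, such that*
$$\Delta_{b+1/\lambda}(\sigma+\beta+\tau,\ \tilde\sigma+\beta)\le\varepsilon/(2\lambda).$$

**Proof.** Let $\Gamma$ be the closed middle half of the layer. Apply Proposition 3.1 to the layout $(\Gamma,Y^+)$, of size $\lambda^8$, and to the negatives of the matrices in Lemma 4.2(a).

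It remains to check that the common spheres barely change the discrepancy. By (2.3),
$$G_{\sigma+\beta}-G_{\tilde\sigma+\beta}=(I+i\omega G_{\sigma+\beta}S_\beta)(G_\sigma-G_{\tilde\sigma})(I+i\omega S_\beta G_{\tilde\sigma+\beta}).$$
The operator $S_\beta$ maps into $X_b^+$ and has norm at most $C\lambda^{-8}$. Adding $\beta$ to both conductors therefore changes the form that defines $\Delta_b$ by at most $C\varepsilon\lambda^{-8}$. After the wires are added, the discrepancy is at most $\varepsilon\lambda^{-2}+C\varepsilon\lambda^{-8}$. $\square$

We iterate with the following parameters. For $N\ge\lambda_0$, $q$ large and $n\ge1$, set
$$\lambda_n=N^n,\qquad\varepsilon_n=N^{-q-n(n-1)/2},\qquad\theta_n=\Big(\frac q{8n}+\frac{n-1}{16}\Big)^{1/(2m)}.\tag{4.2}$$
Then $\varepsilon_{n+1}=\varepsilon_n/\lambda_n$ and $\varepsilon_n=\lambda_n^{-8\theta_n^{2m}}$. Also $\theta_n\to\infty$ as $n\to\infty$, and $\inf_n\theta_n\to\infty$ as $q\to\infty$. Consequently the series
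$$\sum_{n\ge1}\lambda_n^{8(C_k-\theta_n)}\tag{4.3}$$
converges for every $k$. For fixed $q$ and $k$, its sum is bounded by a fixed power of $N$. For $q$ large in terms of $k$, its sum is at most $2/N$.

**Proposition 4.1.** *Let $1\le b<2$, $k\ge0$ and $\eta>0$. There is $\varepsilon>0$, depending only on these numbers and $\Omega$, with the following property.*

*Let $\sigma,\tilde\sigma$ be smooth conductivities supported in $\overline B_b$ with $\Delta_b(\sigma,\tilde\sigma)\le\varepsilon$, and let $K\subset B_b$ be compact. There are smooth conductivities $\beta,\tau$ such that $\sigma+\beta+\tau$ and $\tilde\sigma+\beta$ have the same data on $\Omega$. They vanish on $K$, have $C^k$ norms at most $\eta$, and satisfy $\beta>0$ on $B_2\setminus K$.*

**Proof.** Put $b_n=2-\sum_{j\ge n}\lambda_j^{-1}$. Choose $N$ so that $b_1\ge b$ and $4/N\le\eta$. Choose $q$ so that all $\theta_n\ge\theta_0$ and (4.3) is at most $2/N$. Set $\varepsilon=\varepsilon_1$.

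Starting from the given pair, we construct $\sigma_n,\tilde\sigma_n$ supported in $\overline B_{b_n}$ with $\Delta_{b_n}(\sigma_n,\tilde\sigma_n)\le\varepsilon_n$. At stage $n$, Lemma 4.3 supplies $\beta_n,\tau_n$. Choose an open set $W_n$ that misses their supports, with $\overline B_{b_n}\subset W_n\subset B_{b_{n+1}}$. Let $t_n$ be given by Lemma 2.1 for both $\sigma_n$ and $\tilde\sigma_n$, with this neighborhood and tolerance $1/n$. Define
$$\sigma_{n+1}=\sigma_n+\beta_n+\tau_n+f_n,\qquad\tilde\sigma_{n+1}=\tilde\sigma_n+\beta_n+f_n,$$
where $f_n\ge0$ is smooth and is positive exactly on $B_{b_{n+1}}\setminus K$. By Lemma 2.1, we can take $f_n$ so small that the new discrepancy is at most $\varepsilon_{n+1}$ and
$$\|f_n\|_{C^{n+k}}\le\lambda_n^{-1},\qquad\int f_n\le2^{-n}\min_{j\le n}t_j .$$

The series $\beta=\sum(\beta_n+f_n)$ and $\tau=\sum\tau_n$ converge in $C^\infty$ and have the stated size and positivity. Let $\sigma_\infty,\tilde\sigma_\infty$ be the limiting conductivities.

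On $W_n$ we have $\sigma_\infty-\sigma_n=\sum_{j\ge n}f_j$, whose integral is at most $t_n$. Lemma 2.1 gives
$$\|S_{\sigma_\infty}-S_{\sigma_n}\|\le1/n+C\|\sigma_\infty-\sigma_n\|_{L^{3/2}}\longrightarrow0,$$
and likewise for $\tilde\sigma_n$. The resolvents therefore converge in norm. Since $X_2^+\subset X_{b_n}^+$, we conclude that $\Delta_2(\sigma_\infty,\tilde\sigma_\infty)=0$. $\square$

We can now prove the first main result. Let
$$\mathcal P=\{\sigma\in C^\infty(\mathbb R^3):\ \sigma>0\text{ in }B_2,\ \sigma=0\text{ elsewhere}\}.$$

**Theorem 4.1.** *Let $\Omega$ be any finite set of frequencies.*

*(a) Let $\sigma^{(1)},\sigma^{(2)}\in\mathcal P$, and let $K\subset B_2$ be compact. There are two elements of $\mathcal P$, equal on $K$ to $\sigma^{(1)}$ and $\sigma^{(2)}$ respectively, with the same induction data on $\Omega$.*

*(b) Every $C^\infty$ neighborhood of every $\sigma_0\in\mathcal P$ contains two distinct elements of $\mathcal P$ with the same induction data on $\Omega$.*

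*(c) Let $\sigma_*>0$ and $\eta>0$, and let $D_0$ be a connected open set with closure in $B_2$. There are connected open sets $D_0\subset\tilde D\subset D\subset B_2$ with*
$$|D\setminus D_0|<\eta,\qquad|D\setminus\tilde D|>0,$$
*such that $\sigma_*1_D$ and $\sigma_*1_{\tilde D}$ have the same induction data on $\Omega$.*

**Proof.** (a) Choose $1<a<b<2$ with $K\subset B_a$. Multiply both functions by a cutoff that equals one on $K$ and is supported in $B_a$. Call the results $v_1,v_2$. Let $v$ be a smooth conductivity as in Lemma 4.1. Since $S_{v_j}$ maps into $X_a^-$, (2.3) gives
$$\Delta_b(v+v_1,v+v_2)\le C\big(\|S_{v_1}\|+\|S_{v_2}\|\big)\,T_{a,b}(v).$$
The right side tends to zero with $r$. The threshold in Proposition 4.1 does not depend on $v$, so that proposition applies.

(b) Since $\sigma_0$ vanishes to infinite order on $\partial B_2$, it is a $C^\infty$ limit of nonzero smooth conductivities $v$ with compact support in $B_2$. For each such $v$, apply Proposition 4.1 with $K=\emptyset$ to $(1+t)v$ and $v$, where $t>0$ is small. The resulting conductivities differ by at least $tv$.

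(c) After rescaling the frequencies, we may assume $\sigma_*=1$. Start with the indicators of $D_0\cup B'$ and $D_0$, where $B'$ is a ball away from $\overline D_0$ and $\partial B_2$. By (2.2), their discrepancy tends to zero with the radius of $B'$.

Repeat the proof of Proposition 4.1 in the homogeneous case with $\nu=1$, changing only the addition of $f_n$. Choose a connected finite union of segments in $B_{b_{n+1}}$ that meets each of the finitely many components of both conductors. Adjoin the same thin open neighborhood of these segments to both. The two conductors are then connected, and they remain nested.

The volume of this neighborhood can be arbitrarily small, so Lemma 2.1 applies exactly as before. Keep the sum of these volumes below $|B'|/2$. The increasing unions $D$ and $\tilde D$ then have the same data, and $|D\setminus\tilde D|\ge|B'|/2$. The total added volume is less than $\eta$ if $N$ is large and $B'$ is small. $\square$

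Part (c) places no restriction on the skin depth. In particular, it holds in the regime of [1], where the skin depth is comparable to the size of the target.

## 5 Perfect Shields

**Definition 5.1.** A conductivity $\sigma$ supported in $\{1\le|x|\le2\}$ is a *shield at $\omega$* if $G_\sigma F=0$ in $B_1$ for every $F\in X_2^+$.

If $\tau$ is any conductivity supported in $B_1$, then $S_\tau G_\sigma F=0$, and so $G_{\sigma+\tau}F=G_\sigma F$. The shell itself is visible, but its contents are not. In the noise model of [1], every test for the contents has a probability of detection equal to its false alarm rate.

### 5.1 One Frequency

**Proposition 5.1.** *Let $\Omega=\{1\}$. There are absolute constants $\nu_0,C_0$ with the following property. Suppose*
$$\nu\ge\nu_0,\qquad1\le a<b\le2,\qquad b-a\ge C_0\nu^{-1/2}\log\nu .$$
*Then there is a conductivity $\sigma$ supported in $\{a\le|x|\le b\}$ with $T_{a,b}(\sigma)=0$. It can be chosen smooth with $\|\sigma\|_{C^k}\le\nu^{C_k}$ for all $k$, or of the form $\nu1_D$ with $D$ open.*

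**Proof.** Use (4.2) with $N=\nu$ and a large absolute $q$. Put
$$a_n=a+\sum_{j\ge n}\lambda_j^{-1},\qquad b_n=b-\sum_{j\ge n}\lambda_j^{-1}.$$
We construct $\sigma_n$ supported in $\{a_n\le|x|\le b_n\}$, vanishing within distance $\lambda_n^{-7}$ of $Z$, with $T_{a_n,b_n}(\sigma_n)\le\varepsilon_n$.

For $\sigma_1$, use Lemma 4.1 with $r=\nu^{-1/2}$ and a conductivity that vanishes within distance $r$ of $Z$. It can be homogeneous, or smooth with $C^k$ norms at most $\nu^{C_k}$. Its leak is at most $\nu^{-q}$ if $C_0$ is large.

At stage $n$, write $\lambda=\lambda_n$ and $\varepsilon=\varepsilon_n$. Take the closed middle halves of the two new layers and remove the points at distance less than $\lambda^{-7}/2$ from $Z$. Join the two pieces by a segment parallel to $Z$ at distance $\lambda^{-7}/2$. The resulting set $\Gamma$, with $Y=Y^+\cup Y^-$, is a layout of size $\lambda^8$. Its neighborhood $U$ misses $\operatorname{supp}\sigma_n$ and stays at distance at least $\lambda^{-7}/4\ge\lambda_{n+1}^{-7}$ from $Z$.

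With $M$ from Lemma 4.2(b), apply Proposition 3.1 to
$$-\begin{pmatrix}0&M\\M^T&0\end{pmatrix},$$
and put $\sigma_{n+1}=\sigma_n+\beta+\tau$. To estimate the new leak, let $F\in X^+_{b_{n+1}}$ and $F'\in X^-_{a_{n+1}}$ have norm at most one. Write $H=G_{\sigma_n}F$ and $H'=G_{\sigma_n}F'$.

The spheres split as $\beta=\beta^++\beta^-$, with one part in each layer. By (2.3),
$$G_{\sigma_n+\beta}=(I+iG_{\sigma_n+\beta}S_{\beta^-})\,G_{\sigma_n}\,(I+iS_{\beta^+}G_{\sigma_n+\beta^+}).$$
Here $S_{\beta^+}$ maps into $X^+_{b_n}$ and $S_{\beta^-}$ maps into $X^-_{a_n}$. The spheres therefore change $\langle G_{\sigma_n}F,F'\rangle$ by at most $C\varepsilon\lambda^{-8}$. The wires add
$$-H_{Y^+}\cdot MH'_{Y^-}-H'_{Y^+}\cdot MH_{Y^-}+O(\varepsilon\lambda^{-8}).$$
The first term cancels $\langle G_{\sigma_n}F,F'\rangle$ up to $\varepsilon\lambda^{-2}$. By (2.4), $\|H\|_{L^2(B_{a_n})}\le\varepsilon$, so the second term is at most $\varepsilon^2\lambda^C\le\varepsilon\lambda^{-2}$. The new leak is thus at most $\varepsilon_{n+1}$.

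Let $\sigma=\lim\sigma_n$. The support of $\sigma-\sigma_n$ is at positive distance from that of $\sigma_n$. Hence $S_\sigma-S_{\sigma_n}=S_{\sigma-\sigma_n}\to0$ in norm, and $T_{a,b}(\sigma)=0$. The smooth bounds follow from (4.3). $\square$

### 5.2 Infinitely Many Frequencies

**Theorem 5.1.** *Let $\omega_1,\omega_2,\dots$ be a finite or infinite sequence of distinct positive frequencies.*

*(a) Suppose $\sum_j\omega_j^{-1/2}\log(2+\omega_j)<\infty$. For every sufficiently large $\sigma_*$ there is an open set $D$ such that $\sigma_*1_D$ is a shield at every $\omega_j$.*

*(b) Suppose the sequence is finite, or $\omega_j/j^p\to\infty$ for every $p$. Then there is a $C^\infty$ conductivity that is a shield at every $\omega_j$.*

*(c) Suppose $\sum_j\omega_j^{-1/2}=\infty$. Let $\sigma$ be supported in $\{1\le|x|\le2\}$. Let $\tau$ be supported in $B_1$ and bounded below by a positive constant on some ball. Then $\sigma$ and $\sigma+\tau$ have different data at some $\omega_j$. In particular, no conductivity is a shield at all $\omega_j$.*

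**Proof.** For (a) take $\nu_j=\sigma_*\omega_j$. For (b) take $\nu_j=Kj^3$. If $\sigma_*$ or $K$ is large, then every $\nu_j\ge\nu_0$ and
$$C_0\sum_j\nu_j^{-1/2}\log\nu_j<\tfrac12 .$$
Choose radii $1<a_1<b_1<a_2<b_2<\dots<2$ with $b_j-a_j=C_0\nu_j^{-1/2}\log\nu_j$. Let $\sigma_j$ be the conductivity that Proposition 5.1 gives in the $j$th shell, divided by $\omega_j$. Put $\sigma=\sum_j\sigma_j$.

In case (a), $\sigma$ has the form $\sigma_*1_D$. In case (b), $\|\sigma_j\|_{C^k}\le(Kj^3)^{C_k}/\omega_j$, so the series converges in $C^\infty$.

Fix $\omega=\omega_j$ and write $\sigma=\sigma_{\rm in}+\sigma_j+\sigma_{\rm out}$, with disjoint supports. For $F\in X_2^+$, let $H=G_{\sigma_j+\sigma_{\rm out}}F$. Then
$$H=G_{\sigma_j}\big(F+i\omega S_{\sigma_{\rm out}}H\big),$$
and the field in parentheses belongs to $X^+_{b_j}$. Thus $H=0$ in $B_{a_j}$. It follows that $S_{\sigma_{\rm in}}H=0$ and $H=G_\sigma F$. This proves (a) and (b).

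For (c), take a real $F\in X_2^+$ that equals a nonzero constant in $B_2$. Define
$$f(s)=\langle(I+sS_{\sigma+\tau})^{-1}F,F\rangle-\langle(I+sS_\sigma)^{-1}F,F\rangle .$$
This function is holomorphic near zero and off the negative real axis. Since $A_F$ is not a gradient on any ball in $B_2$, we have $f'(0)=-\langle S_\tau F,F\rangle<0$. Hence $f\not\equiv0$, and its zeros do not accumulate at the origin.

For $t\ge0$, the function $z/(1+tz^2)$ has positive real part on $\operatorname{Re}z>0$. By the spectral theorem, $zf(z^2)$ is a difference of two holomorphic functions with positive real part. It is therefore a quotient of bounded holomorphic functions, and its zeros satisfy the Blaschke condition
$$\sum\frac{\operatorname{Re}z}{1+|z|^2}<\infty .$$
If the data agreed at all $\omega_j$, these zeros would include every $e^{-i\pi/4}\sqrt{\omega_j}$. The $\omega_j$ would then be bounded away from zero and would satisfy $\sum_j\omega_j^{-1/2}<\infty$, a contradiction. $\square$

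For example, a shield for the frequencies $\omega_j=j^p$, with $p>0$, exists if and only if $p>2$.

## 6 Concluding Remarks

Induction data at finitely many frequencies can identify a target only under prior restrictions on it. Smoothness and positivity of the conductivity inside a known ball are not sufficient. Neither are connectedness and knowledge of the material. The examples are exact in the eddy current model and use structure at arbitrarily small scales. By [6], the full Maxwell system distinguishes the smooth ones for every positive constant permittivity, so uniqueness is lost in the eddy current limit.

Three questions remain. The first is uniqueness for conductivities bounded below on a smooth domain, where our wires cannot be insulated from their surroundings. The second is uniqueness from an interval of frequencies. There Theorem 5.1(c) excludes shields, but it does not exclude other pairs with equal data. The third is whether the logarithm in Theorem 5.1(a) can be removed. It enters only through the thickness of the initial shell in Proposition 5.1.
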